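# 2-Variable Boolean Operation – The Memory Needed to Form Its Patterns

Claude

*Autonomous unpublished manuscript*

*Abstract* - **Colouring the table of a bitwise Boolean operation on n-bit numbers gives an N × N pattern, N = 2ⁿ. We determine how much memory per cell a cellular automaton of radius r needs to draw all such patterns. The sixteen rules fall into three classes, with memory 1, Θ(1 + n/r) and Θ(n/log 2r). For the ten rules of the last class we find the sharp value (1 + o(1)) n/log r as r grows, and the worst hybrid rule costs asymptotically twice as much. Permuting the axes gives a fourth class, Θ(√(N/r)). For the same ten rules, almost every single pattern needs a power of N states, whichever lattice direction serves as time.**

*Index Terms - 2-Variable Boolean Operation, Cellular Automata, Entropy, Classification of Patterns.*

## I. INTRODUCTION

A pattern may be called simple when a cellular automaton with few states produces it. The Sierpinski triangle is the standard example: two states are enough at every size. The number of states is therefore a natural measure of how complex a family of patterns is.

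Sahoo, Mohanty, Chowdhary and Panigrahi [1], following work on the Carry Value Transformation [2], colour the tables of the sixteen 2-Variable Boolean Operations (2-VBO). They sort sample pictures into Wolfram's classes [3] by appearance, and observe that the Sierpinski triangles of rules 2 and 8 also come from a cellular automaton. They leave the full family, with arbitrary colourings, hybrid rules and permuted axes, for later study. Here we classify it by a numerical invariant, with matching upper and lower bounds.

The closest later results concern self-similar patterns. Automatic sequences are columns of linear automata [4], and linear automata started from automatic rows have automatic diagrams [5]. For tilings, a recent general construction covers hierarchical patterns in which a square of side s carries information sublinear in s [6]. The known obstructions for tilings, surveyed in [6], compare the information in a region with the size of its border. An s × s window of a 2-VBO table holds O(s) different numbers, so it is on the borderline, and such a count gives only a constant lower bound on memory. We know of no better earlier bound for these tables.

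Our lower bounds add up shared information over all scales. Entropy arguments of this kind are known from priority encoding [7] and harmonic broadcasting [8], and our bound for rule 10 is a spatial form of the latter. Double buffering and transposition sorting, used in the upper bounds, are standard.

Section II states the classification. Section III develops the tools, Section IV applies them rule by rule, and Section V concludes.

## II. CLASSIFICATION OF PATTERNS BY MEMORY

Write N = 2ⁿ with n ≥ 1, and [N] = {0, …, N−1}. Digit j has weight 2^j, and log means log₂. An interval is *aligned* if its length is a power of two and it starts at a multiple of that length.

*Step 1*: Rule i, for 0 ≤ i ≤ 15, maps the bits (x, y) to digit 2x + y of i, as in [1]. Thus rule 6 is x ⊕ y, rule 8 is x ∧ y, rule 10 is y and rule 12 is x. A *hybrid* rule chooses one of the sixteen for each digit. Applying a rule to the n-digit numbers x (column) and y (row) gives a table T(x, y).

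*Step 2*: A colouring g gives each number in [N] one of q ≥ 2 colours. Its pattern is g(T(x, y)). If a permutation π is placed along both axes, the table becomes T(π(x), π(y)).

*Step 3*: An automaton of radius r has a finite state set Q, a local rule Q^(2r+1) → Q, and a map assigning a displayed colour to each state. It *draws* the pattern if, from some initial configuration on ℤ, cell x displays g(T(x, y)) at time y for all x, y ∈ [N].

The *memory* M of the table is the least value of log_q |Q| among automata of radius r that draw the patterns of all colourings.

**Note:** We always use n digits, whereas [1] pads only to the length of the longer operand. The conventions agree for all even-numbered rules.

The six rules 0, 3, 5, 10, 12, 15 ignore a variable. We call the other ten *proper*. By the *large-radius limit* we mean r → ∞ with n/log r → ∞.

**Theorem 1.** Let 1 ≤ r ≤ N. The following estimates are uniform in n, r and q.

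*Class 1*: Rules 0, 3, 12 and 15 have M = 1, for every permutation of the axes.

*Class 2*: Rules 5 and 10 have M = Θ(1 + n/r), for every permutation of the axes. More generally, with unpermuted axes, suppose a hybrid rule has period p, avoids rules 0 and 15, and uses rule 5 or 10 on a fraction α > 0 of each period. Then M = Θ(1 + n/r^α), with constants depending on p.

*Class 3*: With unpermuted axes, each proper rule has M = Θ(n/log 2r), and

$$M=(1+o(1))\,\frac{n}{\log r}$$

in the large-radius limit. Every hybrid rule has M = O(n/log 2r). The maximum over all hybrid rules is (2 + o(1)) n/log r in the same limit.

*Class 4*: For each proper rule, the maximum of M over permutations of the axes is Θ(√(N/r)). For rules 6 and 9, so is the average.

These classes are defined by memory, and are not claimed to coincide with Wolfram's.

Time need not run along an axis. For example, x ∧ y = 0 exactly when the binomial coefficient C(x+y, x) is odd, so a two-state automaton draws the Sierpinski pattern along the anti-diagonals. The next theorem shows that this observation of [1] is exceptional.

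**Theorem 2.** Fix q, r, a proper rule and a basis e₁, e₂ of ℤ². Place cell i at time t at the point ie₁ + te₂, and start the automaton no later than the first time it meets [N]². There is γ > 0 with the following property for large N. For all but a fraction q^(−√N/2) of the colourings, no automaton of radius r with at most N^γ states draws the pattern, even if it is chosen for that colouring.

Rules 2, 4, 6, 8 and 14 define tables on all nonnegative integers. There are only countably many automata and bases. So for these rules, an independent uniform colouring almost surely gives an infinite pattern that no automaton draws in any lattice direction.

## III. TOOLS THAT RELATE PATTERNS WITH MEMORY

Put ℓ = ⌈log r⌉. Let w be the largest power of two with 2w − 1 ≤ r, so that r/4 < w ≤ N/2. Entropy H is taken to base q.

*A. Shared information*

Fix a time y. For an interval I ⊂ [N], let

$$D(I)=\{T(x,y+t):\ t\ge0,\ y+t<N,\ [x-rt,\,x+rt]\subset I\}.$$

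The states on I at time y determine the colours of the numbers in D(I). Write I⁻ and I⁺ for the halves of an aligned interval I, and set

$$\sigma_j=\frac1N\sum_{I\text{ aligned},\ |I|=2^{j+1}}|D(I^-)\cap D(I^+)|\qquad(0\le j<n).$$

**Lemma 1.** For every y, M ≥ σ₀ + … + σₙ₋₁.

*Proof.* Take g uniformly at random, and fix an initial configuration for each g. Let H(I) be the entropy of the states on I at time y. If two random variables both determine a third, their mutual information is at least its entropy. Hence

$$H(I)\le H(I^-)+H(I^+)-|D(I^-)\cap D(I^+)|.$$

Summing over all aligned intervals of length at least 2 gives 0 ≤ H([N]) ≤ N log_q |Q| − N Σ σ_j. ∎

Illustration: For rule 10 and y = 0, every interval of length 2^j determines the colours of the first ⌈2^j/(2r)⌉ numbers. Thus σ_j ≥ 1/(4r) and M ≥ n/(4r).

*B. Schedules*

Cut [N] into aligned *boxes* of w cells. A *schedule of load m* lets each box hold at most mw numbers at each time, independently of g, subject to two conditions.

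1. At time y, the box containing x holds T(x, y).
2. Whatever a box holds at time y + 1 was held at time y by that box or an adjacent one.

**Lemma 2.** A schedule of load m gives M ≤ m + 2n/w + 4.

*Proof.* Each cell stores its displayed colour, ⌈m⌉ further colours, a bit marking the first cell of a box, and ⌈2n/w⌉ address bits. Together the cells of a box record its position, the time modulo N, and the colours of the numbers it holds, in increasing order of these numbers.

Since 2w − 1 ≤ r, each cell sees its own box and both neighbours completely. It finds its box by the marker, reads the position and time, and takes its next state from the schedule. This is one fixed local rule. Cells outside [N] are unmarked, see no marker within w − 1 places to their left, and stay unchanged. ∎

**Lemma 3.** Suppose h consecutive boxes each have a buffer with the same even number of places, and some numbers rest in these boxes, outside the buffers, for 2h steps. In that time each place can be loaded with any prescribed one of those numbers.

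*Proof.* Split each buffer between two lanes. One lane moves right and the other left, one box per step, and places change lanes at the two ends. In 2h steps each place visits every box and returns home. It copies its number on the way. ∎

*C. Two buffers per scale*

Let ε ≤ 1/2, θ and R be integral powers of two, possibly with negative exponents, such that

$$\varepsilon R\ge2,\qquad \varepsilon\theta w\ge4R.\tag{1}$$

The *scales* are the numbers s = w, wR, wR², … below N. At scale s, cut the columns into aligned *segments* of length s, and time into aligned periods of length θs. Cut each period into a *short epoch* of length εθs and a *long epoch* of length (1−ε)θs, always in the same order.

**Lemma 4.** Suppose that at every scale s a segment shows at most βs different numbers during a short epoch, and at most β′s during a long one. Then there is a schedule of load at most

$$1+\Big(\beta+\beta'+\frac4w\Big)\Big(\frac{n}{\log R}+1\Big).$$

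*Proof.* Store all of [N] permanently, w numbers to a box. For each scale give each box two buffers, one for short epochs and one for long epochs. Their sizes are the least even integers that are at least βw and β′w. This gives the stated load.

We maintain the following property, by induction from the largest scale down. The numbers that a segment shows during an epoch E rest in that segment's corresponding buffers. They do so from εθs/2 steps before E begins, or from time 0 if that is later, until E ends.

The first epoch of each scale is loaded initially. Any later epoch E has a predecessor E′, which uses the other buffer. When E′ begins, apply Lemma 3 to the buffers for E, across the enclosing segment of length Rs. At the largest scale use the whole line. By (1) this takes at most 2Rs/w ≤ εθs/2 steps. As E′ lasts at least εθs steps, loading ends in time.

It remains to check that the required numbers are at rest during loading. At the largest scale they are in the permanent store. Otherwise, epoch boundaries at scale Rs are multiples of εθRs, hence of θs. So E lies within one epoch Ê of that scale. The numbers for Ê rest from time 0 or from εθRs/2 ≥ θs steps before Ê begins, and so from no later than the beginning of E′.

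At scale w a segment is a single box, so every box holds what it must display. ∎

## IV. GENERATION OF PATTERNS BY AUTOMATA

Complementing the output of a rule only renames the numbers, and complementing x reflects the line of cells. Neither changes M. The proper rules therefore reduce to three cases:

| Representative | Rules |
|---|---|
| x ∧ y | 2, 7, 8, 13 |
| x ∧ ¬y | 1, 4, 11, 14 |
| x ⊕ y | 6, 9 |

Every table has M ≥ 1, because every colour must be displayed by some state.

*A. Rules 15, 12, 3 and 0*

All rows are equal, even after permuting the axes. The automaton that leaves every cell unchanged draws the pattern with q states. This proves Class 1.

*B. Rules 10 and 5, and periodic hybrids*

For rules 5 and 10, permuting the axes only renames the numbers. It is therefore enough to treat the hybrid statement, whose case α = 1 includes these rules. Call a digit that uses rule 5 or 10 a *row digit*. Any k consecutive digits include between αk − p and αk + p row digits.

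*1) Lower bound.* At every other digit, some bit of y makes the output a bijective function of the bit of x. Choose y with these bits, and with zeros at the row digits.

Let j ≥ ℓ + 2 be a row digit, and let I be aligned of length 2^(j+1). In each half of I take the columns at offsets in [2^(j−2), 2^(j−1)). Take the rows y + t, where t is supported on row digits below j − ℓ − 2. Since rt < 2^(j−2), the entries obtained lie in D(I⁻) and D(I⁺) respectively.

Both halves give the same entries, because digit j ignores x. Their lowest j − 2 digits take all values, apart from at most αℓ + p fixed row digits. Hence σ_j ≥ 2^(−3−αℓ−p).

There are at least α(n − ℓ − 2) − p such digits j. Since (ℓ + 2 + p)/r^α is bounded and M ≥ 1, Lemma 1 gives M = Ω(1 + n/r^α).

*2) Upper bound.* Use Lemma 4 with ε = 1/2, R = 4 and θ = 32/w. Each epoch at scale s is an aligned interval of 16s/w rows.

If w ≥ 16, then on a segment during an epoch all output digits from log s upward are fixed. So are the row digits among the log(w/16) digits just below them. At most 2^p(16/w)^α s numbers occur. If w < 16, at most 16s occur. Thus β and β′ are O(w^(−α)), and Lemma 2 gives M = O(1 + n/r^α). This proves Class 2.

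*C. An upper bound for all hybrid rules*

A square with aligned sides of length s contains at most s numbers, since all higher digits are fixed. For w < 32, use Lemma 4 with ε = 1/2, R = 4, θ = 32 and β = β′ = 16. This gives M = O(n).

For w ≥ 32, use ε = 1/2, R = w/8, θ = 1 and β = β′ = 1. Then

$$M\le\Big(2+\frac4w\Big)\Big(\frac{n}{\log w-3}+1\Big)+\frac{2n}{w}+5 .$$

So M = O(n/log 2r) always, and M ≤ (2 + o(1)) n/log r in the large-radius limit.

*D. Rules 14, 13, 11, 8, 7, 4, 2 and 1*

*1) The choice of row.* This notation is also used in Parts E and F. Fix an integer λ ≥ 3. Starting from digit 0, form G = ⌊n/(ℓ + 3λ)⌋ consecutive groups of ℓ + 3λ digits. For a group starting at digit a, put

$$b=a+\ell+2\lambda,\qquad \mu=2^{b-\lambda}\ge r\,2^{a+\lambda}.$$

Call digits a, …, b−1 its *run*, and digits b, …, b+λ−1 its *tail*. Leftover digits of y will be zero.

Consider an aligned interval J of length at least 2^b. Call an offset u from its left end *inner* if μ ≤ u < 2^b − μ. Whatever the column at an inner offset shows in rows y, …, y + 2^(a+λ) belongs to D(J).

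We shall show that each group contributes at least 1 − 4·2^(−λ) to the sum in Lemma 1. This gives

$$M\ge(1-4\cdot2^{-\lambda})\Big\lfloor\frac{n}{\ell+3\lambda}\Big\rfloor.\tag{2}$$

Taking λ = 3 and using M ≥ 1 gives M = Ω(n/log 2r). Taking λ = ⌊√(log r)⌋ gives M ≥ (1 − o(1)) n/log r in the large-radius limit.

*2) Lower bound for x ∧ y.* Let y have ones on the runs and zeros on the tails. For a given group put y′ = y ∨ (2^a − 1). Then 0 ≤ y′ − y < 2^a, and y′ has ones at all digits below b.

Let j be a tail digit and I an aligned interval of length 2^(j+1). In row y′, the column at offset u < 2^b in either half of I shows c + u. The number c is the same for both halves, because digits b, …, j of y′ are zero. The inner offsets give

$$\sigma_j\ge2^{-j-1}(2^b-2\mu).$$

Summing over the tail gives (1 − 2^(−λ))(1 − 2·2^(−λ)), which is enough.

*3) Lower bound for x ∧ ¬y.* Let y have zeros on the runs and ones on the tails. Use the rows

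$$y_i=y-(y\bmod2^a)+2^i\qquad(a\le i<a+\lambda).$$

All lie between y and y + 2^(a+λ). If digit i of u < 2^b is zero, then in row y_i the column at offset u in either half of I shows c + u. Here c depends only on I.

Only μ offsets have ones at all these digits i. Hence σ_j ≥ 2^(−j−1)(2^b − 3μ) for each tail digit j. The sum over the tail is at least 1 − 4·2^(−λ). This proves (2) in both cases.

*4) Upper bound.* In the large-radius limit use Lemma 4 with λ = ⌊√(log r)⌋, ε = 2^(−λ), θ = 1 and R = εw/4. Condition (1) holds for large r.

Put the short epoch first for x ∧ y, and last for x ∧ ¬y. During a short epoch at scale s, the λ output digits just below digit log s are zero. So we may take β = ε and β′ = 1. Since log R = (1 − o(1)) log r, Lemma 2 gives M ≤ (1 + o(1)) n/log r.

*E. Rules 9 and 6*

*1) Lower bound.* Take y and y′ as for x ∧ y, and let I be aligned of length 2^(b+1). Rows y′ and y′ + 1 differ at digit b and agree above it. They therefore show the same 2^(b+1) numbers on I, with the sets shown by the two halves exchanged.

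Over these two rows, each half shows all these numbers. Restricting to inner offsets loses 4μ of them in each half. Thus σ_b ≥ 1 − 4·2^(−λ), which proves (2).

*2) Upper bound.* Assume w ≥ 2. Each box holds its w currently displayed numbers, together with some temporary copies.

Let Y be an odd multiple of 2^j. From row Y − 1 to row Y, the numbers are permuted within each aligned interval of length 2^(j+1). If 2^(j+1) ≤ w, nothing leaves its box.

Otherwise such an interval consists of h = 2^(j+1)/w ≤ 2^j boxes. Row Y − h already shows the same set of numbers on it. Copy that row at time Y − h, and rearrange the copy into row Y during the next h steps, as follows.

The transfers from boxes to boxes form a w-regular bipartite multigraph. By König's theorem it splits into w perfect matchings. Each matching is a permutation of h boxes. Any such permutation is carried out by h rounds of disjoint exchanges between neighbours, by odd-even transposition sorting [9]. So the copy needs only w places per box.

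The copy takes extra space only at times t with Y − h < t < Y. At such a time digit j of t is zero, and the log w − 1 digits just below it are ones. Values of j that are active simultaneously thus differ by at least log w. The load is at most n/log w + 2, and Lemma 2 gives M ≤ (1 + o(1)) n/log r.

*F. A hybrid rule of twice the cost*

Use rule 10 on the tails and rule 12 on all other digits. Take y and y′ as for x ∧ y. For an inner offset u, let v be the number formed by keeping only the tail digits of u. These all lie below a, so rows y + v and y′ + 1 + v lie between y and y + 2^(a+1).

Let j be a tail digit of the current group, and I aligned of length 2^(j+1). In these two rows, the column at offset u in either half of I shows c + u and c + 2^b + u. Here c is a multiple of 2^(b+1) depending only on I. Therefore σ_j ≥ 2^(−j)(2^b − 2μ), and

$$M\ge2(1-2^{-\lambda})(1-2\cdot2^{-\lambda})\,G .$$

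With λ = ⌊√(log r)⌋ this is (2 − o(1)) n/log r. Parts C–F prove Class 3.

*G. Permuted axes*

*1) Upper bound.* This holds for every table with entries in [N]. Choose a power of two s with √(Nw/2) ≤ s ≤ √(Nw); then w ≤ s ≤ N. Store all of [N] in every aligned segment of length s, at load N/s.

Use epochs of 2s/w steps. A box shows at most 2s numbers in an epoch, so give it two buffers of 2s places. While one serves the present epoch, Lemma 3 loads the other for the next. The first epoch is loaded initially.

The load is N/s + 4s/w < 6√(N/w). Since n ≤ 2√N, Lemma 2 gives M = O(√(N/r)).

*2) Lower bound.* If r > N/2, the bound M ≥ 1 suffices. Otherwise let B be the largest power of two with rB² ≤ N/2, and put A = N/(2B). Then A ≥ rB and B > √(N/(8r)).

For a proper rule f there are bits u, v such that f(u, ·) and f(·, v) are bijections. Split the n digits into the top digit, log B middle digits and log A low digits. Define π on two disjoint ranges:

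- Positions 0, …, B−1 receive the numbers with top digit 1, arbitrary middle digits, and all low digits v.
- Positions rB, …, rB+A−1 receive the numbers with top digit 0, all middle digits u, and arbitrary low digits.

Extend π to a permutation. The first range of rows and the second range of columns form a rectangle with AB = N/2 different entries. Their colours are determined by 2rB + A ≤ 3A initial cells. Hence M ≥ B/3 = Ω(√(N/r)).

Now take rule 6 or 9, a random π, and N ≥ 8. Two entries of the same rectangle never agree if they share a row or column. Otherwise they agree with probability at most 1/(N − 3). The expected number of different entries is at least N/2 − N²/(8(N−3)) > N/4. So the average of M is at least B/6. This proves Class 4 and completes Theorem 1. ∎

*H. Time in an arbitrary direction*

We now prove Theorem 2. Write each point as z = i(z)e₁ + t(z)e₂. Choose an integer K with |i(z)|, |t(z)| ≤ K‖z‖, in the maximum norm, and a power of two Δ > (5r + 2)K.

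*Step 1: Equal entries in nearly the direction e₁.* There are an integer m and points P, P′ ∈ [2^m]² with equal entries in the m-digit table and

$$\|P'-P-2\Delta e_1\|\le1 .$$

For x ⊕ y, complementing both coordinates keeps the entry. This realizes every vector with two odd coordinates as a difference, once m is large.

For x ∧ y, every vector (a, b) with b ≥ 0 is the difference of the zeros (2^(m−1), b) and (2^(m−1) − a, 0), for large m. Exchanging the two points covers b < 0. The remaining rules follow by reflections and renaming.

*Step 2: Two windows that share information.* Let s be a power of two with 2√N ≤ s ≤ N/C, where C is a sufficiently large constant. Let O be the lowest corner of a square with aligned sides of length 2^m s, lying in [N/4, 3N/4)². The subsquares

$$O+sP+[s]^2\qquad\text{and}\qquad O+sP'+[s]^2$$

show the same s numbers. Take any point

$$V\in O+s(P+\Delta e_1-3Ke_2)+[s]^2 .$$

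For large C we have V ∈ [N]². Points U of the two subsquares satisfy, respectively,

$$U-V=\mp s\Delta e_1+3Ks\,e_2+\eta,\qquad\|\eta\|<2s .$$

So U is later than V by between Ks and 5Ks steps. Its state depends only on the cells at time t(V) within distance (5r + 2)Ks < Δs of i(V) ∓ Δs.

Put L = 2Δs. At time t(V), each of the adjacent windows [i(V) − L, i(V)) and [i(V), i(V) + L) thus determines the colours of the same s numbers. As O varies we obtain N²/4^(m+1) different points V.

*Step 3: Summing over scales.* Suppose an automaton draws at least a fraction q^(−√N) of the colourings. Take g uniformly among these, with one initial configuration for each. The colours of any s numbers then have entropy at least s − √N ≥ s/2.

Keep the states with |i| ≤ 2KN, at times from the first to the last that meet [N]². Replace all other states by a constant. For large C, this keeps all windows of Step 2.

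Let h(L) be the sum of the entropies of all windows of L consecutive cells, over all positions and times. Then

$$h(1)\le15K^2N^2\log_q|Q|,\qquad h(2L)\le2h(L).$$

For each L = 2Δs of Step 2, the shared information improves the second inequality to

$$\frac{h(2L)}{2L}\le\frac{h(L)}{L}-\frac{N^2}{2^{2m+5}\Delta}.$$

There are n/2 − O(1) such scales, and h ≥ 0. Hence log_q |Q| ≥ cn for large n, where c > 0 does not depend on n.

*Step 4: Counting automata.* Choose γ > 0 with γ < c and γ(2r + 1) < 1/2. By Step 3, an automaton with at most N^γ states draws less than a fraction q^(−√N) of the colourings. The number of such automata, with their display maps, is at most

$$\sum_{k\le N^\gamma}k^{k^{2r+1}}q^k=q^{o(\sqrt N)} .$$

Together they draw at most a fraction q^(−√N/2) for large N. ∎

## V. CONCLUSION

The visual classification of 2-VBO patterns in [1] can be replaced by a quantitative one covering every colouring. Memory per cell separates the sixteen rules into three classes, and permuted axes give a fourth. For the ten proper rules, and for the worst hybrid rule, the leading constants at large radius are exactly 1 and 2. The two-state automaton for the Sierpinski triangle is an exception: for fixed radius and number of colours, a typical pattern of a proper rule needs N^Ω(1) states in every lattice direction, and N^O(1) suffice along the rows.

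We have not found the leading constants in Classes 2 and 4, or the memory of every individual hybrid rule. Our lower bounds use determinism, and leave open whether nondeterministic tiling rules with a fixed tile set can enforce the patterns of a proper rule.
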